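\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{rtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\def\PG{\mathrm{PG}} \def\PGL{\mathrm{PGL}}
\def\F{\mathbb{F}} \def\Z{\mathbb{Z}} \def\Ll{\mathbb{L}}
\def\O{\mathcal{O}} \def\H{\mathcal{H}}
\def\supp{\mathrm{supp}} \def\Tr{\mathrm{Tr}}

\title{Pseudo-ovals in even characteristic\\ with two Desarguesian induced spreads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A {\em pseudo-oval} is a set of $q^n+1$ subspaces of dimension $n-1$ in $\PG(3n-1,q)$, every three of which generate the space. It is {\em elementary} if it comes from an oval of $\PG(2,q^n)$ by field reduction. Projection from an element yields a spread. For odd $q$, a single Desarguesian spread makes the pseudo-oval elementary. For even $q>2$ and $n$ prime, Rottey and Van de Voorde reached this conclusion by assuming that all $q^n+1$ spreads are Desarguesian.

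We show that {\em two} Desarguesian spreads suffice when $n$ is prime and $q\in\{2,4\}$, and also when $n\leq 3$ and $q$ is any power of $2$. Consequently, an elation Laguerre plane of order $2^p$, $p$ prime, is ovoidal as soon as its derived planes at two non-collinear points are Desarguesian. We also obtain, for these orders, an extension of Payne's classification of translation hyperovals.
\end{abstract}

\section{Introduction}
This paper asks how many of the spreads induced by a pseudo-oval in even characteristic must be Desarguesian for the pseudo-oval to be elementary. Subsection \ref{arcs} reviews what is known and states the main theorem. Subsection \ref{poly} collects some facts on polynomials and Dickson matrices. In Section \ref{pairs}, we turn two Desarguesian spreads into a family of factorisations of the group $\F_{q^n}^*\times\F_{q^n}^*$, and we study these with complex characters. Section \ref{main} contains the proof of the main theorem, followed by its consequences for o-polynomials and Laguerre planes.

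\subsection{Pseudo-arcs}\label{arcs}

\begin{definition}
A {\em pseudo-arc} of $\PG(3n-1,q)$ is a set of $(n-1)$-spaces, every three of which generate $\PG(3n-1,q)$. It is a {\em pseudo-oval} if it has $q^n+1$ elements and a {\em pseudo-hyperoval} if it has $q^n+2$ elements.
\end{definition}

Regarding $\F_{q^n}^r$ as a vector space over $\F_q$ turns the points of $\PG(r-1,q^n)$ into a spread of $\PG(rn-1,q)$. This process is {\em field reduction}, and the spreads projectively equivalent to this one are {\em Desarguesian}. A pseudo-arc is {\em elementary} if it is projectively equivalent to the field reduction of an arc of $\PG(2,q^n)$. No non-elementary pseudo-oval is known.

\begin{theorem}{\rm\cite{Thas71}}\label{nucleus}
If $q$ is even, then a pseudo-oval of $\PG(3n-1,q)$ lies in exactly one pseudo-hyperoval.
\end{theorem}

The additional element is the {\em nucleus}. If $E$ belongs to a pseudo-hyperoval $\H$, then the $q^n+1$ spaces $\langle E,E'\rangle/E$, $E'\in\H\setminus\{E\}$, form a spread of $\PG(3n-1,q)/E$, the spread {\em induced} by $E$. For an element of a pseudo-oval, in either characteristic, the induced spread is the unique spread containing the projections of the other elements. All spreads induced by an elementary pseudo-oval are Desarguesian. In odd characteristic there is a strong converse, due to Casse, Thas and Wild.

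\begin{theorem}{\rm\cite{CTW}}
A pseudo-oval of $\PG(3n-1,q)$, $q$ odd, with one Desarguesian induced spread is the field reduction of a conic.
\end{theorem}

This rests, through \cite{CK}, on Segre's classification of ovals, which has no counterpart for even $q$. The even case is Problem A.3.4 in \cite{TGQ}. Rottey and Van de Voorde proved the following.

\begin{theorem}{\rm\cite{RV}}
Let $q>2$ be even and let $n$ be prime. A pseudo-oval of $\PG(3n-1,q)$ all of whose $q^n+1$ elements induce Desarguesian spreads is elementary.
\end{theorem}

Thas \cite{Thas19} gave another proof and slightly stronger statements, with the same restrictions on $q$ and $n$. Monzillo, Penttila and Siciliano \cite{MPS} showed, with the help of a computer, that one Desarguesian spread suffices when $q^n\leq 64$. Our result needs a number of spreads that does not grow with $q$ or $n$, and it includes the case $q=2$.

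\begin{rtheorem}
Let $q$ be even, and suppose that
\begin{itemize}\setlength{\itemsep}{-1pt}
\item[(a)] $n$ is prime and $q\in\{2,4\}$, or
\item[(b)] $n\leq 3$.
\end{itemize}
If two elements of a pseudo-hyperoval $\H$ of $\PG(3n-1,q)$ induce Desarguesian spreads, then $\H$ is elementary.
\end{rtheorem}

With Theorem \ref{nucleus}, this gives the statement for pseudo-ovals.

\begin{corollary}\label{ovals}
Let $q$ and $n$ be as in the Main Theorem, and let $\O$ be a pseudo-oval of $\PG(3n-1,q)$. If two of the $q^n+2$ spreads induced by the elements and the nucleus of $\O$ are Desarguesian, then $\O$ is elementary.
\end{corollary}

We do not obtain the full analogue of the theorem of Casse, Thas and Wild. We cannot show that one spread suffices, nor that two suffice for all $q$ and $n$.

\subsection{Reduced polynomials and Dickson matrices}\label{poly}

From now on $q=2^h$, $n\geq 2$, $F=\F_{q^n}$, $m=hn$ and $N=|F^*|=2^m-1$. We identify a function $F\to F$ with its {\em reduced} polynomial, of degree at most $N$. Powers of functions are always reduced. An {\em exponent} of $f$ is an integer $e$ for which $X^e$ has a non-zero coefficient in $f$. We write $[X^e]f$ for that coefficient. Since $N$ is odd,
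\begin{equation}\label{coef}
[X^b]f=\sum_{x\in F^*}f(x)x^{-b}\qquad\text{if } f(0)=0 \text{ and } 1\leq b\leq N.
\end{equation}

For $0\leq a\leq N$, let $\supp(a)\subseteq\Z_m$ be the set of positions of the ones in the binary expansion of $a$. We write $a\preceq b$ if $\supp(a)\subseteq\supp(b)$. Products of positive exponents are reduced modulo $N$ to the range $1,\ldots,N$. Multiplication by $2$ then shifts the support cyclically.

For a function $f$ and $z\in F$, put
\[ f_z(X)=f(X+z)+f(z),\qquad \partial_bf(z)=[X^b]f(X+z). \]
By Lucas' theorem, $\partial_bX^e$ equals $X^{e-b}$ if $b\preceq e$, and is zero otherwise. Hence
\begin{equation}\label{lucas}
\partial_bf=0 \iff \text{no exponent $e$ of $f$ satisfies } b\preceq e.
\end{equation}

An $\F_q$-linear map $L:F\to F$ has the form $L=\sum_{i\in\Z_n}c_iX^{q^i}$. We call $c_0,\ldots,c_{n-1}$ its {\em coefficients}. Its {\em Dickson matrix} is $C=(c_{j-i}^{q^i})_{i,j\in\Z_n}$, so that $L(w)^{q^i}=\sum_jC_{ij}w^{q^j}$. Composition of maps corresponds to multiplication of Dickson matrices. In particular, if $L$ is bijective, then $L^{-1}$ has Dickson matrix $C^{-1}$.

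Let $D$ be the Dickson matrix of $L$ viewed as an $\F_2$-linear map. It is block diagonal with respect to the residue classes modulo $h$: for $0\leq k,k'<h$,
\begin{equation}\label{blocks}
D_{hi+k,\,hj+k'}=\begin{cases}C_{ij}^{2^k}&\text{if }k=k',\\ 0&\text{otherwise.}\end{cases}
\end{equation}
We denote the submatrix of $D$ with row set $I$ and column set $J$ by $D[I,J]$.

\begin{lemma}\label{minor}
If $1\leq a,b\leq N$ and $|\supp(a)|=|\supp(b)|$, then
\[ [X^b]L^a=\det D[\supp(a),\supp(b)]. \]
\end{lemma}
\begin{proof}
Expand $L^a=\prod_{i\in\supp(a)}\sum_jD_{ij}X^{2^j}$. A term corresponds to a choice of a column $j(i)$ for each $i\in\supp(a)$. If two of these columns coincide, we merge equal powers of $2$ repeatedly and find that the reduced exponent has fewer than $|\supp(a)|$ ones. So only the bijections from $\supp(a)$ to $\supp(b)$ contribute to $X^b$. Their contributions add up to the permanent of the submatrix, which is its determinant in characteristic $2$.
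\end{proof}

The next lemma is a twisted form of the familiar fact that zeros in a table of Toeplitz determinants occur in square blocks (see e.g.\ \cite{Gragg}).

\begin{lemma}\label{toeplitz}
Suppose that $L$ has at least two non-zero coefficients. For every $t\in\Z_n$ there is an integer $r$ with $1\leq r\leq n-1$ such that, for all $s\in\Z_n$,
\[ \det\,(C_{s+i,\,s+t+j})_{0\leq i,j<r}\neq 0. \]
\end{lemma}
\begin{proof}
If $c_t\neq0$, take $r=1$. Otherwise, let $k$ and $k'$ be the least positive integers with $c_{t+k}\neq0$ and $c_{t-k'}\neq 0$, and put $r=k+k'$. Because $L$ has two non-zero coefficients, $r\leq n-1$.

The $(i,j)$-entry is a conjugate of $c_{t+j-i}$, so it vanishes if $-k'<j-i<k$. In a row $i<k'$, a non-zero entry must therefore have $j\geq i+k$. In a row $i\geq k'$, it must have $j\leq i-k'$. After interchanging the first $k$ and the last $k'$ columns, the matrix is block diagonal with two triangular blocks. Their diagonal entries are conjugates of $c_{t+k}$ and of $c_{t-k'}$, respectively.
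\end{proof}

\section{Admissible pairs}\label{pairs}

\begin{definition}
Let $\varphi$ be a permutation of $F$ and let $L$ be an $\F_q$-linear permutation of $F$. The pair $(\varphi,L)$ is {\em admissible} if, for every $z\in F$, the map
\begin{equation}\label{tile}
(x,w)\mapsto\bigl((x+z)w,\ (\varphi(x)+\varphi(z))L(w)\bigr)
\end{equation}
from $(F\setminus\{z\})\times F^*$ to $F^*\times F^*$ is injective, and hence bijective.
\end{definition}

Interchanging the two coordinates shows that $(\varphi^{-1},L^{-1})$ is then admissible too. The definition is Payne's condition for amalgamating two Desarguesian planes into a generalised quadrangle \cite[Chapter 12]{FGQ}, in the case where one of the two permutations is additive.

\begin{lemma}\label{coord}
Let $\H$ be a pseudo-hyperoval of $\PG(3n-1,q)$ in which two elements induce Desarguesian spreads. Then there is an admissible pair $(\varphi,L)$ such that $\H$ is projectively equivalent to the set consisting of $F\times0\times0$, $\ 0\times F\times0$ and the spaces
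\[ U_x=\{(xw,\ \varphi(x)L(w),\ w)\mid w\in F\},\qquad x\in F. \]
If $L$ is a monomial, then $\H$ is elementary.
\end{lemma}
\begin{proof}
We work with vector spaces. Let $E_1$ and $E_2$ induce Desarguesian spreads, and let $E_3$ be a third element of $\H$. The ambient space is $E_1\oplus E_2\oplus E_3$. Each $E\in\H\setminus\{E_1,E_2\}$ is a complement of $E_1\oplus E_2$, so
\[ E=\{(A_Ev,B_Ev,v)\mid v\in E_3\} \]
for linear maps $A_E:E_3\to E_1$ and $B_E:E_3\to E_2$.

The spread induced by $E_2$, seen in $E_1\oplus E_3$, consists of $E_1$ and the graphs of the maps $A_E$. It contains $E_3$. It is Desarguesian and $\PGL(2,q^n)$ is $2$-transitive, so there are $\F_q$-linear bijections $\iota_1:E_1\to F$ and $\rho_1:E_3\to F$ such that the maps $\iota_1A_E\rho_1^{-1}$ are exactly the multiplications by the elements of $F$. The spread induced by $E_1$ likewise gives $\iota_2:E_2\to F$ and $\rho_2:E_3\to F$ for the maps $B_E$. Put $L=\rho_2\rho_1^{-1}$. In the coordinates $(\iota_1,\iota_2,\rho_1)$, the elements of $\H$ have the stated form for some permutation $\varphi$.

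Suppose that distinct pairs $(x,w)$ and $(y,w')$ have the same image under \eqref{tile}. Then $x$, $y$ and $z$ are distinct. The vectors of $U_x$, $U_y$ and $U_z$ with last coordinates $w$, $w'$ and $w+w'$ add up to zero. This is impossible in a pseudo-arc, so $(\varphi,L)$ is admissible.

Finally, let $L=cX^{q^k}$. Apply the $\F_q$-linear map $y\mapsto(y/c)^{q^{n-k}}$ to the second coordinate. Then $U_x$ becomes the $F$-span of $(x,\varphi(x)^{q^{n-k}},1)$, and the other two elements are unchanged. So $\H$ is elementary.
\end{proof}

An admissible pair gives a factorisation of the group $F^*\times F^*$ for each $z$, with one factor independent of $z$. The following lemma is our main tool. It combines two known ideas. One is the passage to algebraically conjugate characters, which underlies the replacement theorems for factorisations \cite{Sands,Tijdeman}. The other is to read off coefficients of powers of a polynomial, as in Glynn's criterion for o-polynomials \cite{Glynn}. Together they let us test one exponent on $L$ and draw a conclusion about a different exponent for $\varphi$.

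\begin{lemma}\label{transfer}
Let $(\varphi,L)$ be admissible, let $1\leq a,b\leq N$ with $(a,b)\neq(N,N)$, and let $u$ be a positive integer coprime to $N$. If $[X^{ub}]L^{ua}\neq0$, then
\[ [X^b]\varphi_z^{\,a}=0\qquad\text{for all }z\in F. \]
\end{lemma}
\begin{proof}
Let $\zeta$ be a complex primitive $N$-th root of unity and let $\mathfrak p$ be a prime ideal of $\Z[\zeta]$ containing $2$. Since $2$ has order $m$ modulo $N$, we may identify $\Z[\zeta]/\mathfrak p$ with $F$. Reduction modulo $\mathfrak p$ is an isomorphism from $\langle\zeta\rangle$ to $F^*$. Let $\omega$ be its inverse, and put
\[ S_z(a,b)=\sum_{x\in F^*}\omega(\varphi_z(x))^a\,\omega(x)^{-b},\qquad
T(a,b)=\sum_{w\in F^*}\omega(L(w))^a\,\omega(w)^{-b}. \]
By \eqref{coef}, these sums reduce modulo $\mathfrak p$ to $[X^b]\varphi_z^{\,a}$ and $[X^b]L^a$. Because \eqref{tile} is a bijection and $(a,b)\neq(N,N)$,
\[ S_z(a,b)\,T(a,b)=\sum_{v,v'\in F^*}\omega(v')^a\,\omega(v)^{-b}=0. \]

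By hypothesis, $T(ua,ub)\notin\mathfrak p$, so $T(ua,ub)\neq0$. This number is the image of $T(a,b)$ under the automorphism $\zeta\mapsto\zeta^u$ of $\Z[\zeta]$. Hence $T(a,b)\neq 0$, although $T(a,b)$ may well lie in $\mathfrak p$. It follows that $S_z(a,b)=0$, and we reduce modulo $\mathfrak p$.
\end{proof}

\section{Towards the proof of the main theorem}\label{main}

By Lemma \ref{coord}, it is enough to show that the linear map in an admissible pair is a monomial. We do this for $q=2$ in Subsection \ref{case1}, for $q=4$ in Subsection \ref{case2}, and for $n\leq3$ in Subsection \ref{case3}.

\subsection{Case 1: $q=2$}\label{case1}

\begin{theorem}\label{two}
Let $q=2$ and let $n$ be prime. If $(\varphi,L)$ is admissible, then $L$ is a monomial.
\end{theorem}
\begin{proof}
Suppose that $L$ is not a monomial. Fix $t\in\Z_n$, let $r$ be given by Lemma \ref{toeplitz}, and put $u=2^r-1$. Since $n$ is prime and $1\leq r<n$,
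\[ \gcd(u,N)=2^{\gcd(r,n)}-1=1. \]
The supports of $u$ and $2^tu$ are $\{0,\ldots,r-1\}$ and $\{t,\ldots,t+r-1\}$. So $[X^{2^tu}]L^u\neq0$ by Lemmas \ref{minor} and \ref{toeplitz}.

Lemma \ref{transfer} with $(a,b)=(1,2^t)$ now gives $\partial_{2^t}\varphi=0$. By \eqref{lucas}, no exponent of $\varphi$ has a one in position $t$. As $t$ was arbitrary, $\varphi$ is constant, a contradiction.
\end{proof}

\subsection{Case 2: $q=4$}\label{case2}

Here the previous argument reaches only half of the binary positions. The other half will be reached by a product in which no carries occur.

\begin{theorem}\label{four}
Let $q=4$ and let $n\geq5$ be prime. If $(\varphi,L)$ is admissible, then $L$ is a monomial.
\end{theorem}
\begin{proof}
Suppose that $L$ is not a monomial. We have $m=2n$. Put
\[ M=N/3=1+4+\cdots+4^{n-1}. \]
Then $\supp(2M)$ is the set of all odd positions, $M\equiv n\not\equiv0\pmod 3$, and $4M\equiv M\pmod N$.

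For $t\in\Z_n$, let $r$ be given by Lemma \ref{toeplitz}, and put
\[ v_t=1+4+\cdots+4^{r-1},\qquad
u_t=\begin{cases}v_t&\text{if }3\nmid r,\\ v_t+2M&\text{if }3\mid r.\end{cases} \]
Since $\gcd(r,n)=1$, we have $\gcd(v_t,M)=1$. Also $v_t\equiv r\pmod3$. In both cases, $u_t$ is therefore coprime to $3M=N$.

\medskip\noindent{\em The even positions.}
By \eqref{blocks}, the determinant of $D[\supp(u_t),\supp(4^tu_t)]$ equals the minor of Lemma \ref{toeplitz} with $s=0$, multiplied by $(\det C)^2$ if $3\mid r$. So it is non-zero. Lemmas \ref{minor} and \ref{transfer}, with $(a,b)=(1,4^t)$ and $u=u_t$, give $\partial_{4^t}\varphi=0$. This holds for all $t$. Hence the exponents of $\varphi$, and those of every $\varphi_z$, have ones only in odd positions.

\medskip\noindent{\em The odd positions.}
Let $i\in\Z_{2n}$ be odd. Choose $t$ with $2t\equiv i+n\pmod{2n}$, and put $a=1+2^n$ and $b=4^ta$. Then $\supp(b)=\{i,i+n\}$. As $n$ is odd, $3$ divides $a$, and so
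\[ u_ta\equiv v_t+2^nv_t\pmod N. \]
The support of this number consists of $r$ consecutive even positions and $r$ consecutive odd positions. The support of $u_tb$ is obtained from it by adding $2t$. By \eqref{blocks}, the corresponding minor of $D$ is one minor from Lemma \ref{toeplitz} times the square of another, so it is non-zero. Lemmas \ref{minor} and \ref{transfer} yield
\[ [X^b]\bigl(\varphi_z\cdot\varphi_z^{2^n}\bigr)=0\qquad\text{for all }z\in F. \]

The exponents of $\varphi_z$ use only odd positions, and those of $\varphi_z^{2^n}$ use only even positions. So the product of these two reduced polynomials is already reduced, and $X^b$ arises in it in just one way. Its coefficient is
\[ [X^{2^i}]\varphi_z\cdot[X^{2^{i+n}}]\varphi_z^{2^n}=\bigl(\partial_{2^i}\varphi(z)\bigr)^{1+2^n}. \]
Thus $\partial_{2^i}\varphi=0$ for odd $i$ as well. By \eqref{lucas}, $\varphi$ is constant, a contradiction.
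\end{proof}

\subsection{Case 3: $n\leq3$}\label{case3}

The following lemma holds for every even $q$ and every $n\geq 2$.

\begin{lemma}\label{dense}
If $(\varphi,L)$ is admissible, then at least one coefficient of $L$ is zero.
\end{lemma}
\begin{proof}
Suppose that all coefficients of $L$ are non-zero. Let $\Tr$ be the trace from $F$ to $\F_q$, and put $g=\Tr\circ\varphi$. For $1\leq b\leq q-1$,
\[ g_z^{\,b}=\prod_{k\in\supp(b)}\ \sum_{i=0}^{n-1}\varphi_z^{\,2^kq^i}. \]
This is a sum of powers $\varphi_z^{\,a}$ with $a=\sum_{k\in\supp(b)}2^kq^{i_k}$. For each such $a$, Lemma \ref{minor} and \eqref{blocks} give
\[ [X^b]L^a=\prod_{k\in\supp(b)}C_{i_k,0}^{2^k}\neq0. \]
By Lemma \ref{transfer} with $u=1$, we get $[X^b]g_z^{\,b}=0$ for all $z$. Expanding $g_z^{\,b}=(g(X+z)+g(z))^b$, this reads
\begin{equation}\label{triangular}
\sum_{e\preceq b}g(z)^{b-e}\,\partial_b(g^e)(z)=0\qquad\text{for all }z\in F.
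\end{equation}

We claim that $\partial_b(g^b)=0$ for $1\leq b\leq q-1$, and use induction on $|\supp(b)|$. The term of \eqref{triangular} with $e=0$ vanishes, since $g^0$ is constant. If $e\preceq b$ and $0<e<b$, then $\partial_e(g^e)=0$ by induction, and hence $\partial_b(g^e)=0$ by \eqref{lucas}. Only the term with $e=b$ remains, which proves the claim.

Now let $f=1+g^{q-1}$, the characteristic function of $g^{-1}(0)$. By the claim for $b=q-1$, no exponent of $f$ has $q-1$ as its lowest digit in base $q$. As $f^q=f$, the set of exponents of $f$ is invariant under cyclic shifts of these digits. So no exponent has $q-1$ as its highest digit, that is,
\[ \deg f<(q-1)q^{n-1}. \]
But $\varphi$ is a permutation, so $f$ is non-zero and has exactly $(q-1)q^{n-1}$ zeros in $F$. This is a contradiction.
\end{proof}

\begin{theorem}\label{small}
Let $q$ be even and $n\in\{2,3\}$. If $(\varphi,L)$ is admissible, then $L$ is a monomial.
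\end{theorem}
\begin{proof}
By Lemma \ref{dense}, we only have to exclude the case where $n=3$ and $L$ has exactly two non-zero coefficients. In that case $C$ has exactly one zero in each row and in each column. In each $2\times2$ submatrix, exactly one of the two diagonals is then free of zeros, so every $2\times2$ minor is non-zero. Hence $C^{-1}$ has no zero entry, and $L^{-1}$ has no zero coefficient. This contradicts Lemma \ref{dense} for the admissible pair $(\varphi^{-1},L^{-1})$.
\end{proof}

\subsection{The proof of the main theorem}

\begin{proof}[Proof of the Main Theorem]
For $n=1$ there is nothing to prove. For $n\geq 2$, let $(\varphi,L)$ be the admissible pair given by Lemma \ref{coord}. If $n\leq3$, then $L$ is a monomial by Theorem \ref{small}. If $n\geq5$ is prime and $q\in\{2,4\}$, then $L$ is a monomial by Theorem \ref{two} or Theorem \ref{four}. By Lemma \ref{coord}, $\H$ is elementary.
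\end{proof}

\begin{remark}
The restrictions on $q$ and $n$ enter as follows. For composite $n$, the number $2^r-1$ in the proof of Theorem \ref{two} need not be coprime to $N$. For $q>2$, the $\F_q$-linearity of $L$ forces $T(a,b)=0$ unless $a\equiv b\pmod{q-1}$. Powers of $\varphi$ must then be considered, and for $q\geq8$ these involve carries. For arbitrary $q$ and $n$, Lemma \ref{dense} shows that a counterexample would require both $L$ and $L^{-1}$ to have a zero coefficient.
\end{remark}

\subsection{A consequence for o-polynomials}

A permutation $f$ of $F$ with $f(0)=0$ is an {\em o-permutation} if no three points $(x,f(x))$ of its graph are collinear. Up to a scalar, these are the o-polynomials, which describe the hyperovals of $\PG(2,q^n)$. Payne \cite{Payne} proved that an additive o-permutation is a monomial. For prime $n$, this is the case $k=1$ of the next result.

\begin{corollary}
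Let $n$ be prime and $k\geq 1$. An o-permutation of $\F_{2^n}$ of the form $\sum_{i}a_iX^{2^ik}$ is a monomial.
\end{corollary}
\begin{proof}
Write $f=M\circ\varphi$, with $\varphi=X^k$ and $M=\sum_i a_iX^{2^i}$. Both maps are permutations because $f$ is one. Every $c\in F^*$ equals $\lambda^k$ for some $\lambda$, so $M(c\varphi(X))=f(\lambda X)$ is an o-permutation.

We check that $(\varphi,L)$ is admissible for $L=M^{-1}$. Suppose that distinct pairs $(x,w)$ and $(y,w')$ have the same image under \eqref{tile}. Then $x\neq y$. Put
\[ c=\frac{L(w)}{\varphi(y)+\varphi(z)}=\frac{L(w')}{\varphi(x)+\varphi(z)}. \]
We obtain
\[ \frac{M(c\varphi(x))+M(c\varphi(z))}{x+z}=\frac{w'}{x+z}=\frac{w}{y+z}=\frac{M(c\varphi(y))+M(c\varphi(z))}{y+z}. \]
So the graph of $M(c\varphi(X))$ has three collinear points, a contradiction. By Theorem \ref{two}, $L$ is a monomial. Hence so are $M$ and $f$.
\end{proof}

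\subsection{The consequence of the main theorem for Laguerre planes}

We use the terminology of \cite{RV}. For a pseudo-oval $\O$ of $\PG(3n-1,q)$, embed the dual pseudo-oval $\overline\O$ in a hyperplane $H_\infty$ of $\PG(3n,q)$. The Laguerre plane $L(\overline\O)$, of order $q^n$, has
\begin{itemize}\setlength{\itemsep}{-1pt}
\item as {\em lines}, the elements of $\overline\O$;
\item as {\em points}, the $2n$-spaces that meet $H_\infty$ in an element of $\overline\O$;
\item as {\em circles}, the points of $\PG(3n,q)$ outside $H_\infty$.
\end{itemize}
Steinke \cite{Steinke} proved that the finite elation Laguerre planes are exactly the planes of this form. We need two facts from \cite{RV}.
\begin{itemize}\setlength{\itemsep}{-1pt}
\item[(i)] The derived plane at a point on the line $\overline E$ is Desarguesian if and only if $E\in\O$ induces a Desarguesian spread.
\item[(ii)] The plane $L(\overline\O)$ is ovoidal if and only if $\O$ is elementary.
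\end{itemize}

\begin{theorem}
Let $\Ll$ be an elation Laguerre plane of order $2^p$, $p$ prime, or more generally let $\Ll=L(\overline\O)$ for a pseudo-oval $\O$ of $\PG(3n-1,q)$ with $q$ and $n$ as in the Main Theorem. Then $\Ll$ is ovoidal if and only if its derived planes at two points on different lines are Desarguesian.
\end{theorem}
\begin{proof}
If $\Ll$ is an elation Laguerre plane of order $2^p$, then $\Ll\cong L(\overline\O)$ with $q^n=2^p$. So either $n=1$ or $(q,n)=(2,p)$, and both cases are covered by the Main Theorem.

Suppose that two points on different lines have Desarguesian derived planes. By (i), two elements of $\O$ induce Desarguesian spreads. By Corollary \ref{ovals}, $\O$ is elementary, and by (ii), $\Ll$ is ovoidal. Conversely, if $\Ll$ is ovoidal, then (ii) and (i) show that all its derived planes are Desarguesian.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CTW} L.R.A. Casse, J.A. Thas and P.R. Wild. $(q^n+1)$-sets of $\PG(3n-1,q)$, generalized quadrangles and Laguerre planes. {\em Simon Stevin} {\bf 59} (1985), 21--42.

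\bibitem{CK} Y. Chen and G. Kaerlein. Eine Bemerkung \"uber endliche Laguerre- und Minkowski-Ebenen. {\em Geom. Dedicata} {\bf 2} (1973), 193--194.

\bibitem{Glynn} D.G. Glynn. A condition for the existence of ovals in $\PG(2,q)$, $q$ even. {\em Geom. Dedicata} {\bf 32} (1989), 247--252.

\bibitem{Gragg} W.B. Gragg. The Pad\'e table and its relation to certain algorithms of numerical analysis. {\em SIAM Rev.} {\bf 14} (1972), 1--62.

\bibitem{MPS} G. Monzillo, T. Penttila and A. Siciliano. Classifying pseudo-ovals, translation generalized quadrangles, and elation Laguerre planes of small order. arXiv:2402.19211.

\bibitem{Payne} S.E. Payne. A complete determination of translation ovoids in finite Desarguian planes. {\em Atti Accad. Naz. Lincei Rend.} (8) {\bf 51} (1971), 328--331.

\bibitem{FGQ} S.E. Payne and J.A. Thas. {\em Finite Generalized Quadrangles}. Second edition, European Mathematical Society, 2009.

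\bibitem{RV} S. Rottey and G. Van de Voorde. Pseudo-ovals in even characteristic and ovoidal Laguerre planes. {\em J. Combin. Theory Ser. A} {\bf 129} (2015), 105--121. arXiv:1407.8415.

\bibitem{Sands} A.D. Sands. Replacement of factors by subgroups in the factorization of abelian groups. {\em Bull. London Math. Soc.} {\bf 32} (2000), 297--304.

\bibitem{Steinke} G.F. Steinke. On the structure of finite elation Laguerre planes. {\em J. Geom.} {\bf 41} (1991), 162--179.

\bibitem{Thas71} J.A. Thas. The $m$-dimensional projective space $S_m(M_n(GF(q)))$ over the total matrix algebra $M_n(GF(q))$ of the $n\times n$-matrices with elements in the Galois field $GF(q)$. {\em Rend. Mat.} (6) {\bf 4} (1971), 459--532.

\bibitem{Thas19} J.A. Thas. Regular pseudo-hyperovals and regular pseudo-ovals in even characteristic. {\em Innov. Incidence Geom.} {\bf 17} (2019), 77--84. arXiv:1701.09126.

\bibitem{TGQ} J.A. Thas, K. Thas and H. Van Maldeghem. {\em Translation Generalized Quadrangles}. World Scientific, 2006.

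\bibitem{Tijdeman} R. Tijdeman. Decomposition of the integers as a direct sum of two subsets. In {\em Number Theory (Paris, 1992--1993)}, London Math. Soc. Lecture Note Ser. 215, Cambridge University Press, 1995, 261--276.
\end{thebibliography}

\end{document}
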